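\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\LPT}{\texttt{LPT}}
\newcommand{\ALG}{\texttt{Split-LPT}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{Online Makespan Minimization: Beat LPT by a Constant on Any Number of Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study online makespan minimization on $m$ identical machines, where jobs arrive over time and cannot be preempted or restarted. The Longest Processing Time First (LPT) algorithm is $1.5$-competitive (Chen and Vestjens, 1997). Wang, Ying and Zhang obtained the ratio $1.5-1/O(m^2)$ and left open whether $1.5$ is optimal as $m$ grows.

We show that it is not, by giving a deterministic algorithm that is $(1.5-\frac1{5000})$-competitive for every $m$. We also raise the deterministic lower bound from $1.3596$ to $5-\sqrt{13}\approx1.394$ for every $m\ge6$. Hence the optimal two-machine ratio $1.382$ does not extend to many machines.
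\keywords{Online scheduling \and Makespan minimization \and Release times.}
\end{abstract}

\section{Introduction}

Minimizing the makespan on identical machines is one of the oldest problems in online scheduling~\cite{Graham}. In its \emph{over-time} formulation, a job becomes known at its release time. The algorithm may start it at any later moment, but must then run it to completion. An algorithm is $c$-competitive if its makespan never exceeds $c$ times the offline optimum.

Chen and Vestjens~\cite{CV} proved that \LPT, which gives every free machine the longest pending job, is exactly $1.5$-competitive for $m\ge2$. For $m=2$, the \texttt{SLEEPY} algorithm of Noga and Seiden~\cite{NS} achieves the optimal ratio $\frac{5-\sqrt5}{2}\approx1.382$. For $m\ge3$, the lower bound $1.347$ of~\cite{CV} was improved to $1.3596$ by Li and Zhang~\cite{LZ}. Huang, Kang, Tang, Wu and Zhang~\cite{HKTWZ} achieved $1.5-\frac1{20000}$ for all $m$, but their algorithm may kill a job and restart it.

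The closest work to ours is by Wang, Ying and Zhang~\cite{WYZ}. Without restarts, they achieved $1.482$ for $m=3$ and $1.5-1/(4^{20}m^2)$ for $m\ge4$. This advantage vanishes as $m$ grows, and they asked whether \LPT{} is asymptotically optimal. Our main theorem answers the question.

\begin{theorem}\label{thm:main}
The deterministic algorithm \ALG{} is $(1.5-\frac1{5000})$-competitive for every number $m$ of machines.
\end{theorem}

The theorem improves on~\cite{WYZ} for every $m\ge4$. It also improves the general bound of~\cite{HKTWZ} without using restarts. One might next hope that the ratio $1.382$ is attainable for all $m$. Our second theorem rules this out.

\begin{theorem}\label{thm:lower}
Every deterministic algorithm has competitive ratio at least $5-\sqrt{13}>1.3944$ if $m\ge6$, and at least $\frac{13-\sqrt{57}}4>1.3625$ if $m\in\{4,5\}$.
\end{theorem}

\begin{table}[ht]
\centering
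\caption{Deterministic bounds without restarts. New bounds are in bold.}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $m=2$ & $m=3$ & $m=4,5$ & $m\ge6$\\\hline
Previous upper bound & 1.382 & 1.482 & $1.5-1/O(m^2)$ & $1.5-1/O(m^2)$\\
Upper bound now & 1.382 & 1.482 & \textbf{1.4998} & \textbf{1.4998}\\\hline
Previous lower bound & 1.382 & 1.3596 & 1.3596 & 1.3596\\
Lower bound now & 1.382 & 1.3596 & \textbf{1.3625} & \textbf{1.3944}\\\hline
\end{tabular}
\end{table}

\subsection{Our Techniques}

As in~\cite{CV,HKTWZ,WYZ}, we combine \emph{bin-packing} arguments, which count large jobs, with \emph{efficiency} arguments, which count work. The latter use the left-over lemma of~\cite{HKTWZ}. The terms ``critical job'' and ``critical pair'' follow~\cite{WYZ}. A constant improvement has to overcome two different instances, each with optimum about $1$.

In the first instance, \LPT{} starts two jobs of size $\frac12$ together, and $m-1$ jobs of size $1$ arrive just afterwards. The remedy of~\cite{NS,WYZ} is to lock all machines after each start. With one lock per job, the locks must shrink as $m$ grows. We use one lock per \emph{batch}. We color the jobs that were released early alternately, in order of size, and start the two colors at different times. In any size range a color contains at most half of these jobs, rounded up. The optimum needs at least that many machines for them. We also delay every job by a small multiple of the largest size seen so far. Size-proportional delays are a classical device; see~\cite{HV}.

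The second instance is essentially Lee's example for machines with different availability times~\cite{Lee}. Jobs of sizes $\frac i{2m}$, $1\le i<m$, arrive at time $0$. Just afterwards, jobs of sizes $1-\frac i{2m}$, $1\le i<m$, arrive together with two jobs of size $\frac12$. \LPT{} keeps all machines busy until $1-\frac1{2m}$ and still has a job of size $\frac12$ left. Here the fault lies in the order of the jobs. We therefore sometimes \emph{promote} a job of size about $\frac12$ over one of size about $\frac23$. We do so only if enough machines will soon be free for the longer jobs. If this test succeeds, the promotion is harmless. If it fails, there are so many long jobs that a bin-packing argument applies.

\subsection{Paper Organization}
Section~\ref{sec:pre} defines the algorithm and bounds its waste. Section~\ref{sec:overview} outlines the analysis, and Sections~\ref{sec:basic} and~\ref{sec:pair} carry it out. Section~\ref{sec:hard} proves Theorem~\ref{thm:lower}.

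\subsection{Further Related Work}
G\"unther, Maurer, Megow and Wiese~\cite{GMMW} give schemes that approximate the optimal competitive ratio for a fixed number of machines, but these yield no explicit value. The list formulation, in which jobs must be assigned one by one, is a different problem. See~\cite{Graham} for the greedy bound and~\cite{XT,Janke} for recent lower bounds.

\section{Preliminaries}\label{sec:pre}

Job $j$ has release time $r_j$ and size $p_j>0$. In the algorithm's schedule $\sigma$ it starts at $s_j$ and completes at $C_j=s_j+p_j$. A job is \emph{pending} if it has been released but not started. A machine is \emph{busy} if it is processing a job, and \emph{free} otherwise. We order jobs by size and break ties by order of arrival. The words ``longer'' and ``shorter'' refer to this total order. Throughout,
\[
\gamma=0.4998,\qquad \delta=1-2\gamma=0.0004,\qquad \eta=\delta/\gamma<0.000801,\qquad \alpha=0.0026 .
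\]

\subsection{The \ALG{} Algorithm}

Let $P(t)$ be the largest size released by time $t$. The \emph{gate is open} at time $t$ if $t\ge\alpha P(t)$. No job starts while the gate is closed.

A job $j$ is \emph{early} if $r_j<\eta p_j$. List the early jobs from shortest to longest and give them the \emph{colors} $1,2,1,2,\dots$. All early jobs shorter than $j$ arrive before time $\eta p_j<\alpha p_j$. So whenever the gate is open, the colors of all released early jobs are known.

Suppose that at time $t$ the gate is open, no round (defined below) is in progress, a machine is free, and a job is pending. Let $\ell$ be the longest pending job and let $q=p_\ell$. The algorithm applies the first applicable rule below, and repeats this as long as possible.

\begin{enumerate}
\item \textbf{Splitting.} If $\ell$ is early, $q\ge0.49P(t)$ and $t\le0.33q$, then $\ell$ \emph{triggers a round} with parameter $q$. The round lasts until $t+3\eta q$. During the round, jobs start only at the two \emph{slots} $t+c\eta q$, $c=1,2$. At slot $c$, if the gate is open and $f$ machines are free, consider the $f$ longest pending jobs (all of them if there are fewer). Start those among them that are early, have color $c$, and have size at least $0.7q$.

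\item \textbf{Promotion.} Suppose that
\begin{enumerate}
\item[(a)] all machines were busy immediately before $t$;
\item[(b)] some pending job $j$ has $\max\{q/1.381,\;1.308t\}\le p_j\le1.56t$;
\item[(c)] the number of pending jobs of size at least $0.89q$ is smaller than the number of machines that are free or finish their current job by time $1.17q$.
\end{enumerate}
Then start the shortest job $j$ as in (b). We say that $j$ is \emph{promoted}.

\item \textbf{LPT.} Start $\ell$.
\end{enumerate}
A job is always placed on the machine that has been free for the longest time.

The rules are invariant under scaling. We therefore fix an optimal schedule $\pi$ and assume that its makespan is $1$, so that $r_j+p_j\le1$ for all $j$. Put $T_0=0.3325$.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item[(i)] The gate is open from time $\alpha$ on, and all rounds end before $T_0$. From time $T_0$ on, all machines are busy whenever a job is pending.
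\item[(ii)] A job $e$ that is not started by the LPT rule has $s_e\le p_e/1.308$, and hence $C_e<1.765p_e$.
\item[(iii)] If $e$ starts while $a$ is pending, then $p_e\ge0.7p_a$, unless $e$ starts in a round triggered before $r_a$. In the exceptional case $s_e<r_a+2\eta$.
\item[(iv)] If $a$ is pending at a time $\tau\ge T_0$, then at time $\tau$ every machine processes a job $e$ with $p_e\ge0.7p_a$ or $p_e>\tau-r_a-2\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $P(t)\le1$ and $0.33+3\eta<T_0$. (ii) For a promoted job this is condition (b). In a round, $s_e\le(0.33+2\eta)p_e/0.7<p_e/1.308$. (iii) Each rule starts only jobs of size at least $0.7q$. Moreover $q\ge p_a$ if $a$ is pending when the rule is invoked. (iv) Combine (i) and (iii). \qed
\end{proof}

\subsection{Algorithm's Efficiency}

A machine \emph{wastes} time when it is free although a job is pending. Let $W(t_1,t_2)$ be the total waste of all machines during $[t_1,t_2]$ in $\sigma$. Let $V_\sigma(t)$ and $V_\pi(t)$ be the amounts of work done by time $t$ in the two schedules. We use the following result, which holds for an arbitrary schedule $\sigma$.

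\begin{lemma}[Left-over Lemma~\cite{HKTWZ}]\label{lem:leftover}
For every $t\in[0,1]$, we have $V_\pi(t)-V_\sigma(t)\le\frac14mt+W(0,t)$.
\end{lemma}

The next lemma is the reason that our ratio does not depend on $m$.

\begin{lemma}\label{lem:waste}
Every machine wastes at most $w=0.0083$ units of time in total.
\end{lemma}
\begin{proof}
After time $\alpha$, waste occurs only in rounds. Since $\alpha+7.1\eta<w$, it suffices to show that a machine $M$ is free in rounds for at most $7.1\eta$ time after $\alpha$.

Let $R_1,R_2,\dots$ be the rounds that end after $\alpha$, with parameters $q_1,q_2,\dots$. A round triggered at $t<\eta$ has parameter at most $t/\alpha<0.31$, so it ends before $2\eta<\alpha$. Hence all early jobs have been released when $R_1$ is triggered. Each triggering job is thus pending throughout the preceding rounds $R_i$, and
\[
q_1\ge q_2\ge\dots\ge0.49q_1 .
\]
Call $i$ a \emph{drop} if $q_{i+1}<0.7q_i$. There is at most one drop. Say that $M$ is \emph{served in phase $i$} if it starts a job between the triggering of $R_i$ and that of $R_{i+1}$. Say that $M$ is \emph{ready for $R_i$} if the first slot of $R_i$ is at time at least $\alpha$ and $M$ is free when this slot begins. We make two observations, assuming that $R_{i+1}$ exists.

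\emph{(A) If $M$ is served in phase $i$, then it is busy throughout all later rounds.} Its job has size at least $0.7q_{i+1}$. Indeed, the job either starts in $R_i$, or starts outside a round while the job triggering $R_{i+1}$ is pending. All later rounds end by time $(0.33+3\eta)q_{i+1}<0.7q_{i+1}$.

\emph{(B) If $M$ is ready for $R_i$ and $i$ is not a drop, then $M$ is served in phase $i$.} Let $e$ trigger $R_{i+1}$. It is early and $p_e\ge0.7q_i$, yet it was not started at the slot of its color in $R_i$. So at that slot at least $f$ pending jobs were longer than $e$, where $f$ is the number of machines then free. All these jobs start before $e$ triggers $R_{i+1}$. By the placement rule, each of the $f$ machines receives a job by then. Unless it was served already, $M$ is one of them.

Suppose $M$ is ready for $R_i$. By (A) and (B), it can be free in a later round only if $i$ is a drop and $M$ is not served in phase $i$. In that case it is ready for $R_{i+1}$, and it is free in no round after $R_{i+1}$. So from $R_i$ on, $M$ is free in rounds for at most $3\eta+0.7\cdot3\eta=5.1\eta$ time.

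Finally, let $R_i$ be the first round in which $M$ is free after time $\alpha$. If $M$ is not ready for $R_i$, then this free time lies after the first slot and is at most $2\eta$. Afterwards $M$ is either served in phase $i$ or ready for $R_{i+1}$, if that round exists. The total is at most $7.1\eta$. \qed
\end{proof}

\section{Overview of Our Analysis}\label{sec:overview}

Assume for contradiction that the last job $n$ has $C_n>1+\gamma$. Write
\[
p=p_n,\qquad D=s_n,\qquad \rho=1-p .
\]
Every job of size at least $p$ is released by time $\rho$, and
\begin{equation}\label{eq:D}
D>1+\gamma-p=\rho+\gamma .
\end{equation}
Thus $n$ is pending during $[\rho,D)$. Since $D>\gamma>T_0$, all machines are busy immediately before $D$. Each machine therefore has a job $j$ with $s_j<D\le C_j$. These $m$ jobs and $n$ are the \emph{critical jobs}. Two of them share a machine in $\pi$. We fix such a \emph{critical pair} $(a,b)$, with $a$ before $b$ in $\pi$. Then
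\begin{equation}\label{eq:pair}
r_a+p_a+p_b\le1,\qquad s_a\ge D-p_a .
\end{equation}

Section~\ref{sec:basic} shows that critical jobs are large, and provides our efficiency and bin-packing tools. Section~\ref{sec:pair} then treats three ranges of $p$. Splitting excludes a large last job, efficiency excludes a small one, and promotion excludes the range around $\frac12$.

\begin{proof}[of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:large}, \ref{lem:small} and~\ref{lem:medium} exclude $p\ge1-\gamma$, $p\le0.483$ and $0.483<p<1-\gamma$, respectively. Hence the makespan of $\sigma$ is at most $1+\gamma=1.5-\frac1{5000}$. \qed
\end{proof}

\section{Basic Discussion: Critical Jobs}\label{sec:basic}

We first show that departing from \LPT{} does not let short jobs overtake $n$.

\begin{lemma}\label{lem:overtake}
No job of size less than $\min\{p,1-\gamma\}$ starts during $(\rho,D)$.
\end{lemma}
\begin{proof}
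Call a job \emph{relevant} if it is $n$ or longer than $n$. No relevant job arrives after $\rho$. While $n$ is pending, the LPT rule starts only relevant jobs.

\emph{Rounds.} Suppose a slot at time $s\in(\rho,D)$ starts a job that is not relevant. Then all pending relevant jobs were among the $f$ longest. So after the slot, there are at least as many free machines as pending relevant jobs. Later slots and LPT starts preserve this inequality. As long as it holds and $n$ is pending, some machine is free, so (a) fails and no promotion occurs. Hence some machine is free throughout $[s,D)$, which is false. Thus rounds start only relevant jobs during $(\rho,D)$.

\emph{Promotions.} Suppose a job of size less than $1-\gamma$ is promoted at time $t_1\in(\rho,D)$. Let $q_1$ be the size of the longest job then pending. By (b),
\[
q_1<1.381(1-\gamma)<0.691,\qquad p>1-t_1>1-\frac{1-\gamma}{1.308}>0.617>0.89q_1 .
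\]
Consider the last promotion before $n$ is started. Let $q$ be the longest pending size at that moment, and let $N$ be the number of pending relevant jobs. Since no relevant job arrives after $\rho$, we have $p\le q\le q_1$. So all $N$ jobs are counted in (c). Besides the machine used for the promotion, at least $N$ machines are therefore free by time $1.17q$. By (b), the promotion itself occurs before time $1.17q$.

If $D>1.17q$, each of these $N$ machines starts a job after the promotion and before $D$. These jobs are relevant and different from $n$, but only $N-1$ such jobs remain. Hence $D\le1.17q$, and $C_n\le2.17q<2.17\cdot0.691<1+\gamma$. This is a contradiction. \qed
\end{proof}

A critical job that starts by time $\rho$ has size at least $D-\rho>\gamma$. This gives the following.

\begin{corollary}\label{cor:size}
Every critical job has size at least $\min\{p,\gamma\}$. If $p\ge1-\gamma$, then every critical job has size greater than $\gamma$, and those of size less than $1-\gamma$ start by time $\rho$.
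\end{corollary}

\begin{lemma}[Efficiency]\label{lem:eff}
Let $0\le t\le\min\{1,D\}$, and let $I(t)$ be the total time in $[t,D]$ at which no job is pending. Then $\gamma-p<w+t/4+I(t)$.
\end{lemma}
\begin{proof}
After time $t$, the schedule $\sigma$ does at least $m(D-t-I(t))-W(t,D)$ work. The schedule $\pi$ does at most $m(1-t)$ work after $t$. So by Lemma~\ref{lem:leftover}, $\sigma$ does at most $m(1-t)+mt/4+W(0,t)$. Since $W(0,D)\le mw$ by Lemma~\ref{lem:waste}, we get $D-1\le w+t/4+I(t)$. Now use~\eqref{eq:D}. \qed
\end{proof}

Call a pair $(\B,\HH)$ of job sets with $\HH\subseteq\B$ \emph{admissible} if
\begin{itemize}
\item $\B$ contains all critical jobs;
\item no machine of $\pi$ has three jobs of $\B$;
\item no machine of $\pi$ has a job of $\HH$ together with another job of $\B$.
\end{itemize}
If all critical jobs are larger than $\frac13$, then the \emph{standard pair} $\B=\{j:p_j>\frac13\}$, $\HH=\{j:p_j\ge\frac23\}$ is admissible.

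\begin{lemma}[Bin packing]\label{lem:pack}
For every admissible pair, some machine of $\sigma$ is \emph{deficient}: its critical job is not in $\HH$, and no earlier job on this machine is in $\B$. (Here $n$ is not counted as the critical job of any machine.)
\end{lemma}
\begin{proof}
Give weight $1$ to the jobs of $\HH$ and weight $\frac12$ to the other jobs of $\B$. The schedule $\pi$ shows that the total weight is at most $m$. If no machine is deficient, then every machine starts weight at least $1$ before $D$. Together with $n$, the total is at least $m+\frac12$. \qed
\end{proof}

\section{Further Discussion of the Critical Pair}\label{sec:pair}

\subsection{Large Last Job}

\begin{lemma}\label{lem:large}
The case $p\ge1-\gamma$ is impossible.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:size} and~\eqref{eq:pair}, we have $p_a,p_b\in(\gamma,1-\gamma)$ and $s_a\le\rho$. Also $p_a\ge D-s_a>\gamma+\rho-s_a$. Substituting into~\eqref{eq:pair} gives
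\begin{equation}\label{eq:early}
r_a+(\rho-s_a)<\delta .
\end{equation}
In particular $r_a<\delta<\eta p_a$, so $a$ is early.

The gate is closed during $[r_a,\alpha\gamma]$. A round triggered before $r_a$ has parameter at most $\delta/\alpha$, so its slots come before $\delta+2\eta\delta/\alpha<\alpha\gamma$. Such a round therefore starts no job at or after $r_a$. By Proposition~\ref{prop:basic}(iii), every job started during $[r_a,s_a)$ has size at least $0.7\gamma>\frac13$.

\emph{Case 1: $s_a\le0.33p_a$.} The job $a$ is not promoted, because $p_a>1.56s_a$. It is not started by the LPT rule either: since $p_a>0.49\ge0.49P(s_a)$, it would have triggered a round. So $a$ starts at a slot of a round triggered at or after $r_a$. This round has parameter $q\ge p_a$, so $\eta q>\delta$. Consequently, $s_a$ is the only time in $(s_a-\delta,s_a+\delta)$ at which jobs start.

Let $k$ be the number of critical jobs of size less than $1-\gamma$. Each such job $j$ satisfies
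\[
s_a-\delta\le\rho-\delta<D-p_j\le s_j\le\rho<s_a+\delta ,
\]
by~\eqref{eq:D}, Corollary~\ref{cor:size} and~\eqref{eq:early}. So all $k$ of them start at the same slot. They are therefore early and have the same color.

Let $E$ be the set of all early jobs with sizes in $(\gamma,1-\gamma)$. Colors alternate along $E$, so $k\le\lceil|E|/2\rceil$. The other $m+1-k$ critical jobs have size at least $1-\gamma$. In $\pi$ they share a machine neither with each other nor with a job of $E$. The set $E$ needs $\lceil|E|/2\rceil\ge k$ further machines. So $\pi$ uses at least $m+1$ machines, a contradiction.

\emph{Case 2: $s_a>0.33p_a$.} Then $s_a>0.164$. Jobs started before $r_a$ have size at most $\delta/\alpha$, so they complete before $\delta+\delta/\alpha<0.1543$. Every machine starts a job during $[r_a,0.163]$. Otherwise it would waste at least $0.163-0.1543>w$ time while $a$ is pending. All these jobs are larger than $\frac13$.

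The job $a$ follows one of them on its machine, so $\rho\ge s_a>\frac13$ and $D>\frac13+\gamma$. A critical job of size less than $\frac23$ therefore starts after $\gamma-\frac13>0.163$. It is thus preceded on its machine by a job larger than $\frac13$. No machine is deficient for the standard pair, contradicting Lemma~\ref{lem:pack}. \qed
\end{proof}

\subsection{Small Last Job}

\begin{lemma}\label{lem:small}
The case $p\le0.483$ is impossible.
\end{lemma}
\begin{proof}
All critical jobs have size at least $p$. By~\eqref{eq:D} and~\eqref{eq:pair},
\[
r_a\le1-2p,\qquad s_a>(1+\gamma-p)-(1-r_a-p)=\gamma+r_a .
\]
Since $I(\rho)=0$, Lemma~\ref{lem:eff} gives $\gamma-p<w+(1-p)/4$, that is, $p>0.322$. If $I(r_a)=0$, the same lemma gives $\gamma-p<w+(1-2p)/4$. This means $p>2\gamma-\frac12-2w=0.483$, contrary to the assumption.

So there is a time $\theta\in[r_a,D)$ at which no job is pending. Every such time lies in $[s_a,\rho)$. Hence $p_a\ge D-s_a>\gamma$, and $I(r_a)\le\rho-s_a<1-p-\gamma-r_a$. Lemma~\ref{lem:eff} at time $r_a$ now gives $\frac34r_a<w+\delta$, that is, $r_a<0.0116$. Moreover, each critical job either starts by time $\theta$ and is larger than $\gamma$, or is released after $\theta>\gamma$.

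Let $z=\min\{p,0.345\}$. Let $\B$ consist of the critical jobs and all jobs of size at least $0.345$, and let $\HH=\{j:p_j>1-z\}$. We check that this pair is admissible. All jobs of $\B$ have size at least $z$, which gives the condition on $\HH$. Suppose three jobs of $\B$ share a machine of $\pi$. If two of them are smaller than $0.345$, both are released after $\gamma$, and the machine finishes after $\gamma+2\cdot0.322>1$. Otherwise its load exceeds $2\cdot0.345+0.322>1$. Both are impossible.

The job $a$ is pending at time $0.36$. We have $0.7p_a>0.345$ and $0.36-r_a-2\eta>0.345$. So by Proposition~\ref{prop:basic}(iv), every machine processes a job of $\B$ at time $0.36$. A critical job outside $\HH$ starts at or after
\[
D-(1-z)>\gamma-p+z\ge\min\{\gamma,\ \gamma-0.483+0.345\}>0.36 .
\]
So no machine is deficient, contradicting Lemma~\ref{lem:pack}. \qed
\end{proof}

\subsection{Medium Last Job}

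\begin{lemma}\label{lem:medium}
The case $0.483<p<1-\gamma$ is impossible.
\end{lemma}
\begin{proof}
Write $r=r_a$ and $\bar p=\min\{p,\gamma\}>0.483$. All critical jobs have size at least $\bar p$. By~\eqref{eq:pair} we have $\bar p\le(1-r)/2$, and also $p\le\bar p+\delta$. Together with~\eqref{eq:D} and~\eqref{eq:pair}, this gives
\begin{equation}\label{eq:medium}
r<0.034,\qquad 0.483<p_a<0.517,\qquad D>0.9994+\tfrac r2,\qquad s_a>0.48 .
\end{equation}

\emph{Step 1: a promotion is refused.} Let $\tau=r+0.335<0.369$. We have $0.7p_a>\frac13$ and $\tau-r-2\eta>\frac13$. By Proposition~\ref{prop:basic}(iv), every machine processes a job larger than $\frac13$ at time $\tau$. Take a machine that is deficient for the standard pair. Its job at time $\tau$ must be its critical job $j$, and $p_j<\frac23$. Put $t=s_j$ and $q=p_j$. From $t\le\tau$ and $t+q\ge D$ we get
\begin{equation}\label{eq:tq}
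0.3327<t<0.369,\qquad 0.6644-\tfrac r2<q<\tfrac23 .
\end{equation}
Since $t>T_0$, the job $j$ does not start in a round. It is not promoted either, since then $C_j\le2.56t<D$. So $j$ is started by the LPT rule, as the longest pending job.

At this decision (a) holds, because $a$ is pending just before $t>T_0$. Condition (b) holds with the job $a$, because
\[
q/1.381<0.483,\qquad 1.308t<0.483,\qquad 1.56t>0.517 .
\]
Hence (c) fails. Put $u=1.17q$. Call a machine \emph{available} if, at this decision, it is free or finishes its current job by time $u$. Let $k$ be the number of available machines. Then at least $k$ pending jobs have size at least $0.89q$.

\emph{Step 2: the available machines receive long jobs.} We claim that the next $k$ starts, beginning with $j$, occur by time $u$ and use each available machine once. We also claim that each of these jobs either has size at least $0.89q$, or is promoted and has size at least $q/1.381$.

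By~\eqref{eq:tq}, $t+q/1.381>u$, so any such job completes after $u$. Suppose the claim holds for the first $i<k$ starts. Then exactly $k-i$ machines are free or become free by time $u$. At least $k-i$ jobs of size at least $0.89q$ are still pending. So the next start occurs by time $u$, on an available machine not yet used. Let $q'\ge0.89q$ be the longest pending size at that moment. If the LPT rule is applied, we are done. If $q'\le q$, then (c) fails, since at least $k-i$ jobs and at most $k-i$ machines are counted. So a promotion requires $q'>q$, and the promoted job then has size at least $q/1.381$. This proves the claim.

\emph{Step 3: a second bin-packing argument.} Let $y=0.566+\frac r4$, so that $0.425<1-y\le0.434$. From~\eqref{eq:medium} and~\eqref{eq:tq} we obtain
\begin{align}
0.89q&>0.5913-0.445r>y,\label{eq:y1}\\
q/1.381&>0.468>1-y,\label{eq:y2}\\
1.765y&<0.999+0.442r<D,\label{eq:y3}\\
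u&>0.7773-0.585r>1.765(1-y).\label{eq:y4}
\end{align}
The pair $\B=\{e:p_e\ge1-y\}$, $\HH=\{e:p_e>y\}$ is admissible. Let $M$ be a deficient machine for it, and let $i$ be its critical job. Then $p_i\le y$, so $s_i\ge D-y>t$.

Suppose $M$ is available. The job that it receives in Step 2 lies in $\B$ by~\eqref{eq:y2}, and does not come after $i$. Since $M$ is deficient, this job is $i$ itself. By~\eqref{eq:y1}, $i$ is promoted. Then Proposition~\ref{prop:basic}(ii) and~\eqref{eq:y3} give $C_i<1.765y<D$. But $i$ is critical.

Suppose $M$ is not available. Then it processes a job $e$ with $s_e\le t$ and $C_e>u$, and $e$ precedes $i$. There are three possibilities.
\begin{itemize}
\item If $s_e<r$, then $p_e>u-r>1-y$.
\item If $s_e\ge r$ and $e$ is started by the LPT rule, then $p_e\ge p_a>1-y$.
\item If $e$ is not started by the LPT rule, then $p_e>u/1.765>1-y$, by Proposition~\ref{prop:basic}(ii) and~\eqref{eq:y4}.
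\end{itemize}
In each case $e\in\B$, so $M$ is not deficient. This is the final contradiction. \qed
\end{proof}

\section{Hard Instance}\label{sec:hard}

We now prove Theorem~\ref{thm:lower}. The last stage of the instance is the familiar threat against jobs that start close together~\cite{CV}. The first stage blocks all machines, so that the algorithm has too little time to separate those starts.

\begin{proof}[of Theorem~\ref{thm:lower}]
Suppose an algorithm is $(1+g)$-competitive with $g<0.4$. Let $k=3$ if $m\ge6$, and $k=2$ if $m\in\{4,5\}$. Fix a small $\xi>0$.

\emph{Stage 1.} Release $m$ jobs of size $1$ at time $0$. The input might end here, so the algorithm starts them on distinct machines by time $g$. Let $r$ be the last start time plus $\xi$. Then $r\le g+\xi$, and every machine is busy from $r$ until at least time $1$.

\emph{Stage 2.} At time $r$, release $k$ \emph{medium} jobs of size $2-r$. Since $m\ge2k$, the unit jobs fit two per machine on $m-k$ machines, and the optimum is at most $2$. So the medium jobs start during $[1,\,r+2g]$. They occupy $k$ distinct machines until at least time $3-r$. Let $t$ be their last start time plus $\xi$, so that $1\le t\le r+2g+\xi$.

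\emph{Stage 3.} At time $t$, release $m-k+1$ \emph{long} jobs of size $T-t$, where $T=4-r$ if $k=3$, and $T=5-2r$ if $k=2$.

The optimum is at most $T$. Indeed, let $m-k+1$ machines each run a unit job and then a long job. If $k=3$, one remaining machine runs two medium jobs during $[r,4-r]$. The other runs two unit jobs and then a medium job. If $k=2$, the remaining machine runs a unit job and then both medium jobs.

In the algorithm's schedule, some long job follows a medium job or another long job. It therefore starts no earlier than $\min\{3-r,T\}=3-r$. So $3-r+T-t\le(1+g)T$, which implies
\[
3-2r-2g-\xi\le gT .
\]
For $k=3$ this reads $3-6g\le(2-g)r+\xi$. For $k=2$ it reads $3-7g\le2(1-g)r+\xi$. Using $r\le g+\xi$ and letting $\xi\to0$, we obtain $g^2-8g+3\le0$ and $2g^2-9g+3\le0$, respectively. Hence $g\ge4-\sqrt{13}$ if $m\ge6$, and $g\ge\frac{9-\sqrt{57}}4$ if $m\in\{4,5\}$. \qed
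\end{proof}

\section{Conclusion}

\LPT{} is not asymptotically optimal for over-time makespan minimization, and six or more machines are strictly harder than two. For every $m\ge6$, the optimal deterministic ratio lies in $[5-\sqrt{13},\,1.4998]$. We have not determined its exact value, and we have not improved either bound for $m=3$.

Two requirements limit our constant. First, a job that overtakes a medium job must be larger than $\frac13$. This confines the promotion argument to last jobs of size close to $\frac12$. Second, all smaller last jobs are handled by efficiency, which must pay for the waste of the rounds. A substantially better ratio will probably need a promotion rule that covers a wider range of sizes.

\end{document}
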